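# A maximum principle proof of the necessary condition for Gevrey well-posedness of $p$-evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias Junior, Ascanelli and Cappiello proved that Gevrey well-posedness of a $p$-evolution equation restricts how slowly the imaginary parts of its coefficients can decay. We give a short, elementary proof of their theorem. We take one solution with Gaussian initial datum and evaluate the equation at a point where its weighted wave packet transform is largest. The only estimates needed there are Cauchy's inequalities and Taylor's formula. The argument gives a stronger necessary condition, stated on the full symbol.

## 1. Introduction

Fix an integer $p\ge2$ and real numbers $\theta>1$, $T>0$. Write $D=-i\partial$ and $\langle x\rangle=(1+x^2)^{1/2}$. We study the problem

$$
D_tu+\sum_{m=0}^{p}a_m(t,x)D_x^mu=0\quad\text{on }[0,T]\times\mathbb R,\qquad u(0,\cdot)=\phi. \tag{1}
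$$

The coefficients belong to $C([0,T];\mathcal B^\infty(\mathbb R))$, where $\mathcal B^\infty$ denotes the complex-valued functions that are bounded together with all their derivatives. We assume that, for some $K\ge1$,

$$
|\partial_x^ka_m(t,x)|\le K^{k+1}k!\,\langle x\rangle^{-k}\qquad(k\ge0,\ 0\le m\le p,\ t\in[0,T],\ x\in\mathbb R). \tag{2}
$$

If $a_p$ depends only on $t$, the case $m=p$ of (2) is automatic after enlarging $K$.

For $\rho>0$, let $H_\rho$ be the space of $v\in L^2(\mathbb R)$ with

$$
\|v\|_\rho:=\big\|e^{\rho\langle\cdot\rangle^{1/\theta}}\widehat v\,\big\|_{L^2}<\infty,
$$

and let $\mathcal H^\infty_\theta=\bigcup_{\rho>0}H_\rho$. As in [1], problem (1) is *well-posed in $\mathcal H_\theta^\infty$* if for every $\rho_0>0$ there are $\rho,C>0$ such that every $\phi\in H_{\rho_0}$ gives a unique solution $u\in C^1([0,T];H_\rho)$, and

$$
\|u(t)\|_\rho\le C\|\phi\|_{\rho_0}\qquad(0\le t\le T).
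$$

The following is the main theorem of [1], with its index $p-j$ renamed $m$. Note that $(p-1)(1-\sigma_{p-j})-j+1=m-(p-1)\sigma_m$.

**Theorem 1** (Arias Junior, Ascanelli, Cappiello). *Assume (2), and let $a_p=a_p(t)$ be real and nowhere zero. Suppose there are $A,R>0$ and $\sigma_1,\dots,\sigma_{p-1}\in[0,1]$ such that, on one of the half-lines $x>R$ or $x<-R$,*

$$
\operatorname{Im}a_m(t,x)\ge A\langle x\rangle^{-\sigma_m}\qquad(1\le m\le p-1,\ t\in[0,T]). \tag{3}
$$

*If (1) is well-posed in $\mathcal H^\infty_\theta$, then*

$$
\Xi:=\max_{1\le m\le p-1}\{m-(p-1)\sigma_m\}\le\frac1\theta .
$$

### Previous work

Necessary conditions for $H^\infty$ well-posedness are due to Ichinose [11] for $p=2$ and to Ascanelli, Boiti and Zanghirati [4] for general $p$. In Gevrey spaces, the case $p=2$ is due to Dreher [9]; see also Cicognani and Reissig [7]. Sufficient conditions are given in [13] and [2]. For Schrödinger-type equations in Sobolev spaces, Jeong and Oh [12, Appendix A] give short ill-posedness proofs by duality with approximate solutions.

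The only proof of Theorem 1 that I know is the original one, which follows Dreher's method. Cappiello and Machado [6] use the same method for a Gelfand–Shilov analogue, and the recent paper [3] quotes the result from [1].

That proof builds an energy from a doubly indexed family of Gevrey microlocal cutoffs, whose number grows with the frequency. It uses the Calderón–Vaillancourt theorem, a sharp Gårding inequality for SG symbols, and symbolic expansions whose length also grows with the frequency.

### What is new

The main contribution is the proof in Section 2. It uses no cutoffs, pseudodifferential operators, Gårding inequality or approximate solutions, and it quotes nothing beyond elementary real and complex analysis. It establishes a stronger statement about the full symbol

$$
a(t,x,\xi)=\sum_{m=0}^pa_m(t,x)\xi^m .
$$

**Theorem 2.** *Assume (2), and suppose that (1) is well-posed in $\mathcal H^\infty_\theta$. Then there is $C>0$ with the following property. For every sufficiently large $\nu$ and either choice $x_0=\pm\nu^{p-1}$, there is a point $(t,x,\xi)$ with*

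$$
0\le t<T,\qquad |x-x_0|<\tfrac12\nu^{p-1},\qquad|\xi-\nu|<\tfrac12\nu \tag{4}
$$

*at which $\operatorname{Im}a(t,x,\xi)\le C\nu^{1/\theta}$.*

Here $a_p$ may vanish, be complex, or depend on $x$, and no sign condition is imposed on any coefficient.

**Proof of Theorem 1 from Theorem 2.** Choose the sign of $x_0$ according to the half-line in (3). For large $\nu$, the point given by Theorem 2 has $x$ in that half-line, $\langle x\rangle\le2\nu^{p-1}$ and $\xi\ge\nu/2$. Since $a_p$ is real and $|a_0|\le K$,

$$
C\nu^{1/\theta}\ge\operatorname{Im}a(t,x,\xi)\ge A\sum_{m=1}^{p-1}(2\nu^{p-1})^{-\sigma_m}(\nu/2)^m-K\ge2^{-p}A\,\nu^{\Xi}-K .
$$

Letting $\nu\to\infty$ gives $\Xi\le1/\theta$. ∎

### The idea and its sources

Let $F$ be the Gaussian wave packet transform of a solution. At a maximum of $|F|$ times a slowly varying weight, $|F|$ cannot be growing quickly in time. Up to an explicit factor, $F$ is holomorphic in the phase space variables, so maximality also controls its phase space derivatives. At that one point, the equation therefore reduces to

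$$
i\partial_tF=aF+O(\nu^{1/\theta}|F|),
$$

and this bounds $\operatorname{Im}a$.

The ingredients are classical. The transform and its holomorphy go back to Bargmann [5]; see also Córdoba and Fefferman [8]. Exponential weights on the transform side are standard in analytic microlocal analysis [14]. The principle that an operator acts on the transform as its symbol, plus first order terms, plus a bounded error, is explained by Tataru [15]. Penalizing by a distance to obtain a point of small slope is the idea of Ekeland's principle [10]. The region $|x|\sim\nu^{p-1}$, $\xi\sim\nu$ is the one used in [1].

## 2. Proof of Theorem 2

Set

$$
L=\nu^{p-1},\qquad \ell=\nu^{p/2-1},\qquad\delta=\nu^{-p/2},\qquad N=\lceil2\nu^{1/\theta}\rceil .
$$

The number $\ell$ will be the width of the wave packets. Since $p\ge2$ and $\theta>1$,

$$
\ell\ge1,\qquad\frac\ell L=\frac1{\ell\nu}=\delta,\qquad\frac{\ell^2}L=\frac1\nu,\qquad\nu^p=\delta^{-2},\qquad N\delta\le\frac N\nu\longrightarrow0\quad(\nu\to\infty). \tag{5}
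$$

Throughout, $\nu$ is large. The constants $C$, and those implied by $O(\cdot)$, depend only on the equation, $T$ and $\theta$. In particular, they do not depend on $\nu$ or on the index $k$ below.

### Step 1. A solution and its transform

Let $u$ be the solution with datum

$$
\phi(x)=2\ell\,e^{i\nu x}e^{-(x-x_0)^2/2}.
$$

We have $|\widehat\phi(\eta)|=2\sqrt{2\pi}\,\ell\,e^{-(\eta-\nu)^2/2}$ and $\langle\eta\rangle^{1/\theta}\le\nu^{1/\theta}+\langle\eta-\nu\rangle^{1/\theta}$. Taking $\rho_0=1$, we get $\|\phi\|_{\rho_0}\le C\ell e^{\nu^{1/\theta}}$.

By Fourier inversion and the Cauchy–Schwarz inequality, $H_\rho$ embeds continuously in the space of functions with bounded continuous derivatives up to order $p$. Well-posedness therefore shows that $\partial_tu$ and $D_x^mu$ are bounded and continuous, and that

$$
|D_x^mu(t,x)|\le C\ell e^{\nu^{1/\theta}}\le e^N\qquad(0\le m\le p,\ t\in[0,T],\ x\in\mathbb R). \tag{6}
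$$

Let $d\gamma(s)=(2\pi)^{-1/2}e^{-s^2/2}\,ds$, and define

$$
F(t,x,\xi)=\int_{\mathbb R}u(t,x+\ell s)\,e^{-i\ell\xi s}\,d\gamma(s).
$$

This function is continuous and can be differentiated in $t$ under the integral sign. Moreover,

$$
|F|\le e^N\ \text{ everywhere},\qquad |F(0,x_0,\nu)|=\frac{2\ell}{\sqrt{1+\ell^2}}>1 .
$$

### Step 2. The choice of the point

On $[0,T]\times\mathbb R^2$ consider the function $|F|e^{-N\Phi}$, where

$$
\Phi(t,x,\xi)=\frac tT+\frac{2|x-x_0|}L+\frac{2|\xi-\nu|}\nu .
$$

It exceeds $1$ at $(0,x_0,\nu)$, and it is at most $1$ wherever $\Phi\ge1$. Since $\{\Phi\le1\}$ is compact, it attains a global maximum at a point where $\Phi<1$.

**From now on $(t,x,\xi)$ denotes this point.** It satisfies (4), and

$$
M:=|F(t,x,\xi)|>1 .
$$

Since $t<T$, maximality gives $|F(t+\tau,x,\xi)|\le Me^{N\tau/T}$ for small $\tau\ge0$, with equality at $\tau=0$. Hence

$$
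\operatorname{Re}\frac{\partial_tF}{F}(t,x,\xi)\le\frac NT . \tag{7}
$$

We will show that, at this point,

$$
i\partial_tF=a(t,x,\xi)F+O(NM). \tag{8}
$$

This suffices. Dividing (8) by $F$, taking imaginary parts and using (7) gives $\operatorname{Im}a(t,x,\xi)\le CN$, and $N\le3\nu^{1/\theta}$.

### Step 3. Cauchy's inequalities

For $0\le m\le p$ define the entire function

$$
f_m(z)=\int_{\mathbb R}(D_x^mu)(t,x+\ell s)\,e^{-i\ell\xi s+zs}\,d\gamma(s).
$$

Then $f_0(0)=F(t,x,\xi)$. For real $\alpha,\beta$, the substitution $s\mapsto s+\alpha$ gives

$$
|f_0(\alpha-i\beta)|=e^{\alpha^2/2}\,\big|F(t,\,x+\ell\alpha,\,\xi+\beta/\ell)\big| .
$$

By (5), moving from $(x,\xi)$ to $(x+\ell\alpha,\xi+\beta/\ell)$ changes $\Phi$ by at most $2\delta(|\alpha|+|\beta|)\le3\delta|\alpha-i\beta|$. Maximality therefore yields

$$
|f_0(z)|\le M\exp\big(3N\delta|z|+|z|^2/2\big)\qquad(z\in\mathbb C). \tag{9}
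$$

Equality holds at $z=0$. Comparing first order terms as $z\to0$ in every direction, we obtain

$$
|f_0'(0)|\le3N\delta M. \tag{10}
$$

Also, (9) gives $f_0=O(M)$ on $|z|\le2$. By Cauchy's inequalities, the derivatives of $f_0$ of order at most $p$ are $O(M)$ on $|z|\le1$.

An integration by parts in $s$ gives $f_{m+1}=\xi f_m+i\ell^{-1}(zf_m-f_m')$. Since $\ell^{-1}=\nu\delta$,

$$
f_m=\big(\xi+i\nu\delta\,(z-\partial_z)\big)^mf_0 . \tag{11}
$$

Expand by the binomial theorem, using $|\xi|\le2\nu$ and $\nu^m\le\delta^{-2}$. Uniformly on $|z|\le1$, we get

$$
f_m=\xi^mf_0+im\,\xi^{m-1}\nu\delta\,(zf_0-f_0')+O(M). \tag{12}
$$

In particular, $f_m-\xi^mf_0=O(M/\delta)$ and $f_m=O(M/\delta^2)$ on this disc. It follows that

$$
f_m(0)=\xi^mF+O(NM),\qquad f_m'(0)=O(NM/\delta),\qquad |f_m^{(k)}(0)|\le Ck!\,M/\delta^2\quad(k\ge2). \tag{13}
$$

Indeed, the first estimate is (12) at $z=0$, combined with (10). The second is Cauchy's inequality for $f_m-\xi^mf_0$, combined with (10). The third is Cauchy's inequality for $f_m$.

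### Step 4. Taylor's formula

By equation (1),

$$
i\partial_tF=\sum_{m=0}^p\int_{\mathbb R}a_m(t,x+\ell s)\,(D_x^mu)(t,x+\ell s)\,e^{-i\ell\xi s}\,d\gamma(s). \tag{14}
$$

Write the Taylor expansion of each coefficient as

$$
a_m(t,x+\ell s)=\sum_{k=0}^{N-1}c_{mk}s^k+r_m(s).
$$

Since $|x|\ge L/2$, hypothesis (2) gives

$$
c_{m0}=a_m(t,x),\qquad|c_{mk}|\le K(2K\delta)^k. \tag{15}
$$

To bound the remainder, let $s\in\mathbb R$ and let $y$ lie between $x$ and $x+\ell s$. Then $L/2\le|y|+\ell|s|\le\ell\langle y\rangle(1+|s|)$, and so

$$
\frac{\ell|s|}{\langle y\rangle}\le\frac{2\ell^2}{L}\,|s|(1+|s|)\le\frac{4(1+s^2)}\nu .
$$

Apply Taylor's formula with (2), and then the inequality $w^N\le N^Ne^w$ with $w=(1+s^2)/4$. Since $N/\nu\to0$,

$$
|r_m(s)|\le K\Big(\frac{4K(1+s^2)}\nu\Big)^N\le K\Big(\frac{16KN}\nu\Big)^Ne^{(1+s^2)/4}\le Ce^{-N}e^{s^2/4}.
$$

The function $e^{s^2/4}$ is $\gamma$-integrable. So, by (6), the remainders contribute $O(1)$ to (14). This is $O(M)$ because $M>1$.

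Multiplying the integrand of $f_m$ by $s^k$ amounts to differentiating $k$ times in $z$. Thus (14) becomes

$$
i\partial_tF=\sum_{m=0}^p\sum_{k=0}^{N-1}c_{mk}f_m^{(k)}(0)+O(M).
$$

Now use (13) and (15). The terms with $k=0$ sum to $a(t,x,\xi)F+O(NM)$. The terms with $k=1$ are $O(NM)$. For $2\le k<N$ we have $k!\le2N^{k-2}$, so the remaining terms are bounded in total by

$$
\frac{CM}{\delta^2}\sum_{k=2}^{N-1}k!\,(2K\delta)^k\le CM\sum_{k\ge2}(2KN\delta)^{k-2}=O(M),
$$

because $N\delta\to0$. This proves (8), and with it Theorems 2 and 1. ∎

## 3. Two complements

Neither of the following is needed for Theorem 1.

### A borderline case

Let $(p-1)(1-\sigma)=1/\theta$, so that $0<\sigma<1$, and consider

$$
D_t+D_x^p+i\langle x\rangle^{-\sigma}\log(2+x^2)\,D_x^{p-1}.
$$

For a small $c>0$, the variable coefficient extends holomorphically to each disc $|z-x|\le c\langle x\rangle$, with a uniform bound. Hence (2) holds. Throughout the region (4) we have $\operatorname{Im}a\ge c'\nu^{1/\theta}\log\nu$ for some $c'>0$. By Theorem 2, the problem is not well-posed in $\mathcal H^\infty_\theta$ for any $T>0$. The condition $\Xi\le1/\theta$ does not detect this.

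### Gevrey coefficients

**Proposition 3.** *Theorems 1 and 2 remain true if $k!$ in (2) is replaced by $k!^{\mu}$, where $1\le\mu<(p\theta+1)/2$. In particular, one may take $\mu=\theta$.*

*Proof.* Put $\kappa=\mu-\frac12$. The assumption on $\mu$ gives $\delta N^\kappa\to0$. The bound in (15) becomes

$$
|c_{mk}|\le K(2K\delta k^{\mu-1})^k\qquad(k\ge1).
$$

Steps 1–3 are unchanged. In Step 4, only the terms with $k\ge2$ and the remainders need new estimates.

Let $2\le k<N$. By (9), $|f_0|\le C^kM$ on $|z|\le\sqrt k+1$. By (11) and Cauchy's inequalities, $|f_m|\le C^kM/\delta^2$ on $|z|\le\sqrt k$. Hence $|f_m^{(k)}(0)|\le C^kk^{k/2}M/\delta^2$, and

$$
\sum_{k=2}^{N-1}|c_{mk}f_m^{(k)}(0)|\le\frac M{\delta^2}\sum_{k=2}^{N-1}(C\delta k^\kappa)^k\le C^2M\sum_{k\ge2}k^{2\kappa}(C\delta N^\kappa)^{k-2}=O(M).
$$

For the remainder, put $q=4K\delta N^{\mu-1}|s|$. If $\ell|s|\le L/4$, then $\langle y\rangle\ge L/4$ for all $y$ between $x$ and $x+\ell s$, and Taylor's formula gives $|r_m(s)|\le Kq^N$. Otherwise $q\ge1$, and the triangle inequality gives

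$$
|r_m(s)|\le K+\sum_{k=0}^{N-1}Kq^k\le K(N+1)q^N .
$$

Since $\int|s|^Nd\gamma\le\big(\int s^{2N}d\gamma\big)^{1/2}\le(2N)^{N/2}$, we obtain

$$
\int|r_m|\,d\gamma\le(C\delta N^\kappa)^N\le e^{-N}.
$$

By (6), the remainders again contribute $O(1)$ to (14), and (8) follows as before. ∎
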